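\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Construction}[Theorem]{Construction}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\V}{\mathcal V}
\newcommand{\I}{\mathbf I}
\newcommand{\KS}{\mathbf{KS}}
\newcommand{\Etwo}{\mathbf E_2}
\newcommand{\HHC}{\mathcal{HH}^\bullet}
\newcommand{\HHH}{\mathcal{HH}_\bullet}
\newcommand{\St}{\mathcal St_R}
\newcommand{\PrL}{\mathrm{Pr}^{\mathrm L}_R}
\newcommand{\pp}{\mathbin{\square}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\RMod}{RMod}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
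\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Mult}{Mult}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}

\title[The calculus of Hochschild pairs by cutting the bar construction]
{The calculus of Hochschild pairs\\ by cutting the bar construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Iwanari's theorem that the Hochschild cohomology and
homology of a small stable idempotent-complete $\infty$-category, linear over a
commutative ring spectrum, form an algebra over the Kontsevich--Soibelman operad.
The realized bar construction is isomorphic to its own tensor square, so its
endomorphisms can be applied on any subinterval of an interval or of a circle.
Composing these operators gives a strict action of the operad by one explicit
formula. We also recover the contraction formula and the equivariant theorem.
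\end{abstract}

\maketitle

\section{Introduction}

On a smooth manifold, polyvector fields act on differential forms by contraction
and by Lie derivative, and Cartan's formula ties the two actions to the de Rham
differential. For an algebra or a stable $\infty$-category, Hochschild cohomology
takes the place of polyvector fields and Hochschild homology that of forms.
Kontsevich and Soibelman \cite{KS} organized the resulting operations into a
two-colored topological operad $\KS$, made of configurations of little squares in a
square and on a cylinder.

Actions of $\KS$ have been constructed in three ways. In the differential graded
setting one lets a combinatorial operad act and compares it with $\KS$; see
\cite{KS,DTT}, and \cite{Ch} for a recent treatment with cacti. For ring spectra,
Horel \cite{Ho} combined the Swiss-cheese version of Deligne's conjecture with
factorization homology. For stable $\infty$-categories, Iwanari \cite{Iw} described
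all $\KS$-algebras by a monadicity argument, made Hochschild homology a symmetric
monoidal functor, and compared it with an operadic Kan extension. We give a
different proof of his main theorem \cite[Theorems~1.1 and~7.14]{Iw}.

\begin{Theorem}[Iwanari]\label{main}
For every commutative ring spectrum $R$ and every small $R$-linear stable
idempotent-complete $\infty$-category $\C$, there is a $\KS$-algebra in $\Mod_R$
whose underlying $\Etwo$-algebra is $\HHC(\C)$ and whose underlying object of
$\Fun(BS^1,\Mod_R)$ is $\HHH(\C)$.
\end{Theorem}

The operation $\HHC(\C)\otimes\HHH(\C)\to\HHH(\C)$ of our algebra is the usual
contraction (Theorem~\ref{cap}). We deduce Theorem~\ref{main} from the following
point-set statement, whose proof uses no homotopy theory. Let $\V$ be the category
of $R$-modules of \cite{EKMM}.

\begin{Theorem}\label{strict}
Let $\A$ be a small $\V$-category. Let $B$ be the geometric realization of its
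two-sided bar construction, $Z=\Hom(B,B)$ the object of bimodule endomorphisms
of $B$, and $H$ the geometric realization of its cyclic nerve. Then the topological
operad $\KS$ acts strictly on $(Z,H)$.
\end{Theorem}

The construction also works in families. The case $K=BG$ of the next statement is
the equivariant theorem \cite[Theorem~1.3]{Iw}. The general case includes Morita
invariance; compare \cite[Remark~9.4]{Iw}.

\begin{Theorem}[Iwanari]\label{family}
Let $\C$ be a family of $\infty$-categories as in Theorem~\ref{main}, indexed by a
Kan complex $K$. Then
\[
(\HHC(\C),\HHH(\C))\colon K\to\Alg_{\Etwo}(\Mod_R)\times\Fun(BS^1,\Mod_R)
\]
lifts to $\Alg_{\KS}(\Mod_R)$.
\end{Theorem}

The proof is simpler than the earlier ones in the following respects.
\begin{itemize}
\item The operad $\KS$ itself acts, by formula \eqref{action}, and the axioms of an
algebra are checked as equalities. No other model of $\KS$ is needed, and neither is
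the classification of $\KS$-algebras \cite[Theorem~1.2]{Iw}, which we do not reprove.
\item There is no factorization homology, operadic Kan extension or Swiss-cheese
theorem, and we do not need Hochschild homology to be a monoidal functor.
\item Higher algebra is used only to match $Z$ and $H$ with the definitions of
$\HHC(\C)$ and $\HHH(\C)$. From \cite{Iw} we take only definitions.
\end{itemize}

Several ingredients come from elsewhere. The rule of ordering little squares by
height and composing rescaled operators is due to Budney, who used it for long knots
\cite[Theorem~5]{Bu1}, \cite[Section~2]{Bu2}. Proposition~\ref{height} is his argument
with a cylinder added. The description of realizations by points on an interval or
a circle is that of Besser, Grayson and Drinfeld; see \cite{Dr}. Our cutting
isomorphism is a form of the prismatic subdivision that McClure and Smith \cite{MS}
used for the cup product. The view of Deligne's conjecture as an interchange law for
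derived endomorphisms of a unit object is that of Kock and To\"en \cite{KT}. We treat
the noncofibrant unit of $\V$ as Lewis and Mandell do \cite{LM}, and zigzags of
restriction maps were used for the functoriality of Hochschild cochains by Keller
\cite{Ke} and by Blumberg and Mandell \cite{BM2}. The step we have not seen before is
that Budney's rule applies verbatim to $\Hom(B,B)$ and to its action on $H$.

\section{Strategy and organization}

\noindent{\bf 2.1.}
Picture $B$ as consisting of strings of composable morphisms of $\A$ placed at
points of $[0,1]$, and $H$ as consisting of such strings placed on a circle. A string
can be cut anywhere. So an endomorphism $f$ of $B$ can be applied to the part of a
string that lies in a subinterval $J$. Call this operator $f_J$. Operators on
intervals that do not overlap commute.

Given little squares labeled by $f_1,\dots,f_n$, project them to intervals
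$J_1,\dots,J_n$ and apply the operators $(f_i)_{J_i}$ one after another, starting
with the lowest square. Two squares can change places in this order only while their
intervals do not overlap, and then their operators commute. The result therefore
depends continuously on the squares. This is the action of $\KS$.

\medskip\noindent{\bf 2.2.}
Section~\ref{notation} states the foundational facts that we use.
Section~\ref{operads} turns operators $f_J$ into a $\KS$-algebra.
Sections~\ref{cohomology} and~\ref{homology} describe $Z$ and $H$.
Section~\ref{construction} constructs the operators and proves Theorems~\ref{strict}
and~\ref{main}. Section~\ref{contraction} identifies the contraction, and
Section~\ref{equivariant} proves Theorem~\ref{family}.

\section{Notation and convention}\label{notation}

We put $\I=[0,1]$ and $S^1=\mathbf R/\mathbf Z$. We write $\St$ for the
$\infty$-category of small $R$-linear stable idempotent-complete $\infty$-categories,
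$\PrL$ for that of $R$-linear presentable ones, $\Alg$ for associative algebras, and
$\pp$ for the pushout product.

\medskip\noindent{\bf 3.1. Spectra.}
Represent $R$ by a cofibrant commutative symmetric ring spectrum $\mathbb R$, and
write $R$ also for the associated commutative $S$-algebra. Its category of modules
$(\V,\wedge,F)$ is a closed symmetric monoidal topological model category presenting
$\Mod_R$. Every object is fibrant, and smashing with a cofibrant object preserves weak
equivalences \cite[III.3.8, VII.4]{EKMM}. There is a strong symmetric monoidal left
Quillen equivalence to $\V$ from $\mathbb R$-modules with the positive stable model
structure \cite{Sch}.

Fix a cofibrant replacement $Q\to R$. For all $X\in\V$,
\begin{equation}\label{unit}
Q\wedge X\to X\quad\text{and}\quad X\to F(Q,X)\quad\text{are weak equivalences.}
\end{equation}
The first claim follows by replacing $X$ cofibrantly, and the second by adjunction.

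The localization from the topological nerve of $\V$ to $\Mod_R$ is lax symmetric
monoidal. (It is symmetric monoidal on the full subcategory formed by $R$ and the
finite cell modules, and is left Kan extended from there.) So a strict algebra in $\V$
over a topological operad gives, functorially, an algebra in $\Mod_R$ over the
associated $\infty$-operad. We use the same symbols for both.

A \emph{ring} is a monoid in $\V$. We write maps in $\V$ with variables. For example,
$f_Jg_K=g_Kf_J$ stands for an equality of two maps out of $Z\wedge Z$.

\medskip\noindent{\bf 3.2. Enriched categories.}
Let $\A$ be a small $\V$-category. Right modules are contravariant $\V$-functors to
$\V$. A bimodule $M(x,y)$ is contravariant in $x$ and covariant in $y$. Both carry the
projective model structure, in which every object is fibrant, and $\Hom$ denotes their
strict $\V$-valued hom. We use the strict coends
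\[
(M\otimes N)(x,y)=\int^zM(x,z)\wedge N(z,y),\qquad \tr M=\int^xM(x,x).
\]
Let $\D(\A)$ be the $\infty$-category of right modules and $\Perf(\A)$ its subcategory
of compact objects. We use the following standard Morita theory.
\begin{enumerate}
\item[(M1)] Extension of scalars makes $\D$ a functor to $\PrL$, which is
$\RMod_{(-)}$ on rings. The representable modules are compact generators. A
$\V$-functor that is a weak equivalence on hom objects induces a fully faithful
functor \cite{SS2}, \cite[Sections~4.3.3 and~4.8]{HA}.
\item[(M2)] Suppose that smashing with each $\A(x,y)$ preserves weak equivalences.
Then $\Phi\mapsto\Phi(\A(-,y))(x)$ is an $R$-linear equivalence from
colimit-preserving $R$-linear endofunctors of $\D(\A)$ to the $\infty$-category of
bimodules. This is the universal property of enriched presheaves \cite{Hi}; for rings
see \cite[Theorem~4.8.4.1]{HA}.
\item[(M3)] Small categories enriched in $\mathbb R$-modules form a combinatorial
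model category. Its generating cofibrations adjoin an object or freely attach a cell
to a hom object \cite{Mu}. The functor $\Perf$ exhibits $\St$ as a reflective
localization of its underlying $\infty$-category \cite{BGT,Co}.
\end{enumerate}
No monoidal refinement of (M2) or (M3) is needed.

\begin{Definition}
Let $\eta_{xy}$ be the unit $R\to\A(x,x)$ if $x=y$, and the map $*\to\A(x,y)$
otherwise. Call $\A$ \emph{good} if every $\eta_{xy}$ is a cofibration. A
\emph{good inclusion} is a functor between good categories that is injective on
objects and a cofibration on hom objects.
\end{Definition}

If $\A$ is good, smashing with $\A(x,y)$ preserves cofibrations, by the pushout product
axiom. So $Q\wedge\A(x,y)$ is cofibrant, and by \eqref{unit} smashing with $\A(x,y)$
preserves weak equivalences. Theorem~\ref{main} needs the next lemma only when $T$ is
a point.

\begin{Lemma}\label{models}
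Every functor from a poset $T$ to $\St$ is equivalent to $i\mapsto\Perf(\A_i)$ for a
strict diagram $(\A_i)_{i\in T}$ of good categories and good inclusions.
\end{Lemma}

\begin{proof}
By (M3) and \cite[Proposition~1.3.4.25]{HA}, the functor is represented by a
projectively cofibrant diagram of categories enriched in $\mathbb R$-modules. Since $T$
is a poset, its values are cofibrant and its arrows are cofibrations.

Attach a cell $u$ to the hom object $\A(a,b)$ of a good category. The new hom object
from $x$ to $y$ is filtered by the number $k$ of occurrences of the cell, and the $k$-th
step is a pushout of
\[
\A(x,a)\wedge\A(b,a)^{\wedge(k-1)}\wedge\A(b,y)\wedge u^{\pp k};
\]
see \cite[proof of Lemma~6.2]{SS1}. These maps are cofibrations. By induction over cells
and passage to retracts, our diagram consists of good categories and good inclusions.

Now apply the Quillen equivalence of 3.1 to hom objects. It preserves the unit, smash
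products and cofibrations. It computes its derived functor on hom objects and their
smash products, as one sees by smashing with a cofibrant replacement of the unit. So
it changes neither $\Perf$ nor the homotopy type of the cyclic nerve.
\end{proof}

\section{Operads}\label{operads}

Let $X$ be $\I$ or $S^1$. A \emph{little interval} in $X$ is a map $J\colon\I\to X$ of
the form $t\mapsto a+lt$ with $0<l\le1$. We also write $J=[a,a+l]$. Two little
intervals \emph{overlap} if their images of $(0,1)$ meet. A \emph{little square} in
$\I\times X$ is a product $L\times J$ of little intervals. The first coordinate is the
\emph{height}.

\begin{Definition}[{\cite{KS}, \cite[Definition~4.9]{Iw}}]
The topological operad $\KS$ has colors $D$ and $C_M$. A point of $\Mult(D^n;D)$ is an
$n$-tuple of little squares in $\I\times\I$ with disjoint interiors. A point of
$\Mult(D^n,C_M;C_M)$ is an embedding
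\[
\I\times S^1\to\I\times S^1,\qquad(h,\theta)\mapsto(ch,\theta+s),
\qquad 0<c\le1,\ s\in S^1,
\]
together with $n$ little squares in $[c,1]\times S^1$ with disjoint interiors. All other
spaces of operations are empty. Composition is composition of embeddings.
\end{Definition}

\begin{Proposition}\label{height}
Let $Z$ be a ring, and let $H\in\V$ carry a continuous circle action $s\mapsto r_s$.
Suppose that each little interval $J$ determines a ring map $f\mapsto f_J$, from $Z$ to
$Z$ if $J$ is in $\I$, and from $Z$ to $F(H,H)$ if $J$ is in $S^1$. Assume:
\begin{enumerate}
\item[(a)] $f_{\mathrm{id}_\I}=f$ and $(f_K)_J=f_{J\circ K}$;
\item[(b)] $f_Jg_K=g_Kf_J$ if $J$ and $K$ lie in the same $X$ and do not overlap;
\item[(c)] $r_sf_J=f_{J+s}\,r_s$ for $J$ in $S^1$;
\item[(d)] the map $f\mapsto f_J$ depends continuously on $J$.
\end{enumerate}
For an operation with squares $L_i\times J_i$, list the indices as $i_1,\dots,i_n$ so
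that the heights of the centers weakly decrease. Then
\begin{equation}\label{action}
\begin{aligned}
(f_1,\dots,f_n)&\longmapsto(f_{i_1})_{J_{i_1}}\cdots(f_{i_n})_{J_{i_n}},\\
(f_1,\dots,f_n,m)&\longmapsto(f_{i_1})_{J_{i_1}}\cdots(f_{i_n})_{J_{i_n}}\,r_s\,m
\end{aligned}
\end{equation}
make $(Z,H)$ a strict $\KS$-algebra. An empty product is the unit.
\end{Proposition}

\begin{proof}
If $J_i$ and $J_k$ overlap, then $L_i$ and $L_k$ do not, so one of the two squares lies
above the other. Call a listing of the squares \emph{admissible} if in every such pair
the higher square comes first. Listings by height are admissible. Any two listings are
connected by adjacent transpositions of pairs on which they disagree. For admissible
listings such pairs do not overlap. By (b), all admissible listings give the same
product. So \eqref{action} is well defined and compatible with relabeling.

Each space of operations has a finite closed cover by the sets on which a given listing
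is by height. On each of them \eqref{action} is continuous by (d). The identity
operations act as identities.

Substitute squares $L'_k\times K_k$ with labels $g_k$, listed admissibly, into the
$i$-th square. By (a), the factor $(f_i)_{J_i}$ becomes
\[
\Big(\prod_k(g_k)_{K_k}\Big)_{J_i}=\prod_k(g_k)_{J_i\circ K_k}.
\]
The resulting listing is admissible. Indeed, the new squares keep their positions
relative to each other. If $J_i\circ K_k$ overlaps $J_j$ with $j\ne i$, then so does
$J_i$, and the new square lies on the same side of the $j$-th square as the $i$-th did.

Finally, substitute a cylinder operation with intervals $K_k$ and rotation $s'$ into one
with intervals $J_i$ and rotation $s$. By (c),
\[
\prod_i(f_i)_{J_i}\;r_s\;\prod_k(g_k)_{K_k}\;r_{s'}
=\prod_i(f_i)_{J_i}\prod_k(g_k)_{K_k+s}\;r_{s+s'}.
\]
The substituted squares lie below all the others. So this listing is admissible, and
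the right side is \eqref{action} for the composite operation.
\end{proof}

\section{Hochschild cohomology}\label{cohomology}

We recall \cite[Definitions~5.3 and~5.4]{Iw}. The functor $A\mapsto\RMod_A$ is symmetric
monoidal, and the induced functor $\Alg(\Alg(\Mod_R))\to\Alg(\PrL)$ has a right adjoint,
which takes endomorphisms of the unit \cite[Theorems~4.8.5.11 and~4.8.5.16]{HA}. Its
value on the monoidal $\infty$-category of colimit-preserving $R$-linear endofunctors
of $\Ind\C$ is $\HHC(\C)$. This is regarded as an $\Etwo$-algebra through Dunn's
equivalence $\Alg_{\Etwo}\simeq\Alg\Alg$, which restricts an action to rectangular grids
of squares \cite[Theorem~5.1.2.2]{HA}. The definition gives:
\begin{enumerate}
\item[$(*)$] For $A\in\Alg(\Alg(\Mod_R))$, a left action of $\RMod_A$ on $\Ind\C$ in
$\PrL$ determines a map $A\to\HHC(\C)$ in $\Alg(\Alg(\Mod_R))$. Its underlying map is the
action of $A$ on the endofunctor $A\otimes-\simeq\mathrm{id}$ given by the unit
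$A\in\RMod_A$.
\end{enumerate}
The same definition and property apply to families indexed by a Kan complex.

\begin{Construction}\label{bar}
Let $W_\bullet$ be the two-sided bar construction of $\A$:
\[
W_p(x,y)=\bigvee_{x_0,\dots,x_p}\A(x,x_0)\wedge\A(x_0,x_1)\wedge\dots\wedge\A(x_p,y).
\]
For $u\le v$ put
\[
\Delta^p_{[u,v]}=\{u=t_0\le t_1\le\dots\le t_{p+1}=v\},\qquad
B_{[u,v]}=\int^{[p]\in\Delta}\big(\Delta^p_{[u,v]}\big)_+\wedge W_p.
\]
We speak of \emph{words}
$x\xrightarrow{a_0}x_0\xrightarrow{a_1}\cdots\xrightarrow{a_p}x_p\xrightarrow{a_{p+1}}y$
in which the \emph{letter} $a_k$ has \emph{position} $t_k$. The faces and degeneracies
impose two relations:
\begin{enumerate}
\item[(R1)] if $p\ge1$, adjacent letters in the same position may be composed;
\item[(R2)] an identity letter other than the first and the last may be deleted.
\end{enumerate}
Precisely, a map $B_{[u,v]}(x,y)\to Y$ is a family of continuous maps
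$\Delta^p_{[u,v]}\to\Map(W_p(x,y),Y)$ that respects (R1) and (R2). All formulas with words
are meant in this sense.

Put $B=B_{[0,1]}=|W_\bullet|$ and $Z=\Hom(B,B)$, a ring under composition. Affine
rescaling identifies $B_{[u,v]}$ with $B$ for $u<v$, and $B_{[u,u]}=\A$. Composing all
letters gives a map $\epsilon\colon B\to\A$.
\end{Construction}

\begin{Lemma}\label{cofibrant}
Let $\A$ be good and $\C=\Perf(\A)$. Then $\epsilon$ is a weak equivalence, and the strict
homs out of the bimodule $B$ and out of the right modules $B(-,y)$ compute derived homs.
In particular $Z\simeq\HHC(\C)$ in $\Mod_R$.
\end{Lemma}

\begin{proof}
An extra degeneracy shows that $\epsilon$ is an objectwise homotopy equivalence. The
$p$-th latching map of $W_\bullet$ is the wedge of the maps
\begin{equation}\label{latching}
\A(-,x_0)\wedge\big(\eta_{x_0x_1}\pp\cdots\pp\eta_{x_{p-1}x_p}\big)\wedge\A(x_p,-),
\end{equation}
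where the empty pushout product is $*\to R$. After smashing with $Q$ these are
cofibrations of bimodules, and their values at $y$ are cofibrations of right modules.
Thus $Q\wedge B$ and $Q\wedge B(-,y)$ are realizations of Reedy cofibrant objects, and so
are cofibrant. For $M=B$ or $B(-,y)$, the map
\[
\Hom(M,N)\to F(Q,\Hom(M,N))=\Hom(Q\wedge M,N)
\]
is a weak equivalence by \eqref{unit}, and every $N$ is fibrant. The last claim follows
from (M2).
\end{proof}

\section{Hochschild homology}\label{homology}

The cyclic nerve of $\A$ is $N_\bullet=\tr W_\bullet$, so its realization is
\[
H=|N_\bullet|=\tr B.
\]
The realization of a cyclic object is also its coend, over the cyclic category $\Lambda$,
with the spaces $|\Lambda[p]|\cong S^1\times\Delta^p$; see \cite{DHK} and
\cite[Section~3]{Dr}. In our language, $H$ is presented by \emph{cyclic words}. These are
sequences of composable letters $a_k$, $k\in\mathbf Z$, in weakly increasing real
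positions $t_k$, with $a_{k+p+1}=a_k$ and $t_{k+p+1}=t_k+1$. They are taken up to shift of
the index, composition of adjacent letters in the same position, and insertion of
identities. The circle action $r_s$ adds $s$ to all positions. The identification
$\tr B=H$ joins the two ends of a word.

By definition, $\HHH(\C)\colon BS^1\to\Mod_R$ is the left Kan extension of the derived
cyclic nerve of an enriched model of $\C$ along the groupoid completion
$\Lambda^{\mathrm{op}}\to BS^1$ \cite[Definition~6.14]{Iw}. This is a functor on $\St$ by
Morita invariance \cite[Section~5]{BM1}.

\begin{Lemma}\label{cyclic}
For good $\A$ there is a natural equivalence $H\simeq\HHH(\Perf\A)$ in
$\Fun(BS^1,\Mod_R)$.
\end{Lemma}

\begin{proof}
The smash products in $N_\bullet$ are derived, and $Q\wedge N_\bullet$ is Reedy cofibrant
as a simplicial object by \eqref{latching}. For a cyclic object with this property, the
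realization with its circle action computes the Kan extension
\cite[Appendix~B]{NS}, \cite[Section~1]{Hoy}. Now use \eqref{unit}.
\end{proof}

\section{Construction}\label{construction}

\noindent{\bf 7.1.} Here $\A$ is any small $\V$-category.

\begin{Lemma}[Cutting]\label{cut}
For $u\le v\le w$, concatenation of words is an isomorphism of bimodules
\[
B_{[u,v]}\otimes B_{[v,w]}\cong B_{[u,w]}.
\]
For a subdivision of $S^1$ into consecutive arcs $J_1,\dots,J_k$, possibly of length zero,
concatenation is an isomorphism $\tr(B_{J_1}\otimes\dots\otimes B_{J_k})\cong H$. These
isomorphisms are associative and natural in $\A$. They commute with rescaling, with
rotation, and with cyclic permutation of the arcs.
\end{Lemma}

\begin{proof}
Concatenation is balanced over $\A$ by (R1). To invert it, take a word on $[u,w]$, choose
$i$ with $t_i\le v\le t_{i+1}$, and send the word to
\[
(a_0,\dots,a_i,1_{x_i})\otimes(1_{x_i},a_{i+1},\dots,a_{p+1}),
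\]
with both new letters in position $v$. The possible $i$ are consecutive. If $i-1$ and $i$
are both possible, then $t_i=v$, and the two results agree because $a_i$ passes across the
tensor sign. So these formulas glue over a finite closed cover of $\Delta^p_{[u,w]}$.

They respect (R2). They also respect (R1): if $p\ge1$ and $t_k=t_{k+1}$, we can choose
$i\ne k$, and the relation is then applied within one factor. Cutting followed by
concatenation inserts two identities, so it is the identity by (R2). Concatenation
followed by cutting at the junction is the identity by (R1).

For the circle, rotate so that $J_1$ starts at $0$, and use the first statement and
$H=\tr B$. The listed compatibilities hold already for words.
\end{proof}

\begin{Construction}
For a little interval $J=[a,b]$, identify $B_J$ with $B$ by rescaling. For $f$ in $Z$ put
\begin{align*}
f_J&=1\otimes f\otimes1&&\text{on }B\cong B_{[0,a]}\otimes B_J\otimes B_{[b,1]},
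&&\text{if $J$ is in $\I$},\\
f_J&=\tr(f\otimes1)&&\text{on }H\cong\tr(B_J\otimes B_{[b,a+1]}),
&&\text{if $J$ is in $S^1$}.
\end{align*}
Since $\otimes$ and $\tr$ are $\V$-functors, these formulas define ring maps $Z\to Z$ and
$Z\to F(H,H)$.
\end{Construction}

\begin{proof}[Proof of Theorem~\ref{strict}]
We check the hypotheses of Proposition~\ref{height}. By Lemma~\ref{cut}, $f_J$ can be
computed in any subdivision that has $J$ as a piece: it is $f$ on that factor and the
identity on the others. This gives (a) and (c). For (b), take a subdivision that has both
$J$ and $K$ as pieces. Then $f_J$ and $g_K$ act on different factors.

For (d), first let $J=[a,b]$ be in $\I$. We must show that the induced map
$Z\wedge W_p(x,y)\to B(x,y)$ depends continuously on $(J,t)$, where
$t\in\Delta^p_{[0,1]}$. The space of pairs $(J,t)$ is covered by the finitely many closed
sets
\[
t_i\le a\le t_{i+1},\qquad t_j\le b\le t_{j+1}\qquad(0\le i\le j\le p).
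\]
On such a set the map is the composite of three steps.
\begin{enumerate}
\item Form the word $(1,a_{i+1},\dots,a_j,1)$ of $B(x_i,x_j)$, with $a_k$ in position
$(t_k-a)/(b-a)$.
\item Apply the evaluation $Z\wedge B(x_i,x_j)\to B(x_i,x_j)$.
\item Insert the result between $(a_0,\dots,a_i)$ and $(a_{j+1},\dots,a_{p+1})$. A word
with positions $s_0,\dots,s_{q+1}$ goes to a word with positions
\[
t_0,\dots,t_i,\ J(s_0),\dots,J(s_{q+1}),\ t_{j+1},\dots,t_{p+1}.
\]
\end{enumerate}
The second step does not depend on $(J,t)$. In the other two only the positions do, and
they vary continuously because $b>a$. The outer pieces are not rescaled, so the cases
$a=0$ and $b=1$ are included.

For $J=[a,a+l]$ in $S^1$ we have $f_J=r_a\tr(f_{[0,l]})\,r_{-a}$, where $[0,l]$ is taken in
$\I$. So continuity follows from the first case.
\end{proof}

\noindent{\bf 7.2.}
It remains to see that the $\Etwo$-structure on $Z$ is the one of
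Section~\ref{cohomology}.

\begin{Proposition}\label{compare}
If $\A$ is good and $\C=\Perf(\A)$, then the equivalence $Z\simeq\HHC(\C)$ of
Lemma~\ref{cofibrant} lifts to an equivalence of $\Etwo$-algebras.
\end{Proposition}

\begin{proof}
\emph{Step 1: the two multiplications.}
For nonoverlapping $J_1,\dots,J_n$ in $\I$, the map $(f_i)\mapsto\prod_i(f_i)_{J_i}$ is a
ring map by (b). These maps make $Z$ an algebra over the little intervals in the category
of rings, and hence an object of $\Alg(\Alg(\Mod_R))$. By \eqref{action}, this is the
restriction of the $\Etwo$-action to grids.

We record the convention on coordinates. Point each multiplication from its right factor
to its left factor. Then the outer and inner multiplications just described point along
$-\partial_2$ and $\partial_1$. In \cite[Remark~4.13, Section~7]{Iw} they point along
$\partial_1$ and $\partial_2$. The two frames differ by a quarter turn. This is homotopic
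to the identity as an automorphism of $\Etwo$, since it extends to the action of the
connected group $SO(2)$ on the little disks. So the two conventions give naturally
equivalent results, and it suffices to find an equivalence $Z\to\HHC(\C)$ in
$\Alg(\Alg(\Mod_R))$.

\emph{Step 2: an action on a ring.}
Let $P=\bigvee_yB(-,y)$, a right module, and let $U=\Hom(P,P)$. The action on summands is a
ring map $Z\to U$, which we omit from the notation. For a little interval $K=[c,1]$,
Lemma~\ref{cut} gives $P\cong B_{[0,c]}\otimes P$. For $g$ in $U$ put $g_K=1\otimes g$. These
ring maps $U\to U$ extend $f\mapsto f_K$. They satisfy (a) and (d), and $g_K$ commutes with
$f_J$ when $J$ and $K$ do not overlap. The proof is the one above, with no cut at $b=1$.
Therefore
\[
Z^{\wedge n}\wedge U\to U,\qquad
(f_1,\dots,f_n,g)\mapsto(f_1)_{J_1}\cdots(f_n)_{J_n}\,g_K
\]
are ring maps for nonoverlapping $J_1,\dots,J_n,K$. They make $(Z,U)$ an algebra, in rings,
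over the two-colored operad of little intervals with a distinguished interval ending at
$1$. The components of this operad are convex, and its $\pi_0$ is the operad for an algebra
and a left module. So $U$ is a left $Z$-module in $\Alg(\Mod_R)$, and $\RMod_Z$ acts on
$\RMod_U$ in $\PrL$.

\emph{Step 3: an action on $\Ind\C$.}
Let $e_y$ be the idempotent of $U$ that projects onto $B(-,y)$. The action of $\A$ on the
last letter gives maps
\[
\lambda\colon\A(x,y)\to e_yUe_x=\Hom(B(-,x),B(-,y)),
\]
which are weak equivalences by Lemma~\ref{cofibrant}. Let $\mathcal U$ be the $\V$-category
with objects $1$ and the $e_y$, and with hom object $e'Ue$ from $e$ to $e'$. Consider
\begin{equation}\label{zigzag}
\A\xrightarrow{\ \lambda\ }\mathcal U\longleftarrow U.
\end{equation}
The second functor induces an equivalence on $\D$, since each $e_y$ is a retract of $1$. By
(M1) we get a fully faithful functor $\Ind\C=\D(\A)\to\RMod_U$ in $\PrL$, which sends
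$\A(-,y)$ to $e_yU$. Its image is closed under colimits and shifts, and $\RMod_Z$ is generated
under these by its unit. So the image is stable under the action of $\RMod_Z$. By $(*)$ we
obtain a map $\kappa\colon Z\to\HHC(\C)$ in $\Alg(\Alg(\Mod_R))$.

\emph{Step 4: the underlying map of $\kappa$.}
Take $J=[0,\frac12]$ and $K=[\frac12,1]$. The action of $\RMod_Z$ on $\RMod_U$ is extension
of scalars along $(f,g)\mapsto f_Jg_K$. We have $(e_y)_K=e_y$ and $\lambda(a)_K=\lambda(a)$.
So the functor $Z\otimes-$ sends $e_yU$ to $e_yU$, naturally in $y\in\A$, and $f$ acts on the
result by left multiplication with $f_J$. Under (M2) this functor is therefore the bimodule
$(x,y)\mapsto e_yUe_x$, with $f$ acting as $f_J$. Precomposition with $\epsilon$ is a weak
equivalence of bimodules
\[
B(x,y)=\Hom(\A(-,x),B(-,y))\longrightarrow e_yUe_x,
\]
and it commutes with $f_J$. Hence $\kappa$ is $f\mapsto f_J$ followed by the equivalence of
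Lemma~\ref{cofibrant}. (The choice of equivalence between $B$ and the identity functor does
not matter, since conjugation by a unit of an $\Etwo$-algebra is homotopic to the identity.)
By (d), stretching $J$ to $[0,1]$ is a homotopy from $f\mapsto f_J$ to the identity of $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{models}, $\C\simeq\Perf(\A)$ with $\A$ good. Theorem~\ref{strict} makes $(Z,H)$
a $\KS$-algebra in $\Mod_R$. Its underlying $\Etwo$-algebra is $\HHC(\C)$ by
Proposition~\ref{compare}. Its unary operations on $H$ are the rotations $r_s$, so its
underlying object of $\Fun(BS^1,\Mod_R)$ is $\HHH(\C)$ by Lemma~\ref{cyclic}.
\end{proof}

\section{The action}\label{contraction}

The \emph{contraction} $\HHC(\C)\otimes\HHH(\C)\to\HHH(\C)$ is obtained from the evaluation
map of bimodules $\mathrm{RHom}(\A,\A)\otimes\A\to\A$ by applying the derived trace
$-\otimes^{\mathrm L}_{\A^e}\A$. For rings, the analogue of the next statement is
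\cite[Theorem~8.2]{Iw}.

\begin{Theorem}\label{cap}
Every point of $\Mult(D,C_M;C_M)$ acts by a map homotopic to the contraction.
\end{Theorem}

\begin{proof}
This space is path connected, so one point suffices. Take $c=\frac12$, $s=0$ and the square
$[\frac12,1]\times[0,1]$. By \eqref{action} it acts as $(f,m)\mapsto\tr(f)\,m$. This is the
trace of the evaluation $Z\wedge B\to B$. It represents the contraction because $Q\wedge B$
is a cofibrant replacement of $\A$.
\end{proof}

\section{Equivariant context}\label{equivariant}

The objects $B$ and $H$ are functorial in $\A$, but $Z$ is not. We therefore take
endomorphisms of a whole chain of bar constructions at once. Write $\phi_!$ for extension of
scalars, for bimodules and for right modules.

\begin{Lemma}\label{relative}
Let $\phi\colon\A\to\A'$ be a good inclusion that induces an equivalence on $\Perf$, and let
$B'$ be the realized bar construction of $\A'$. Then $\phi_!B\to B'$ and
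$\phi_!(B(-,y))\to B'(-,\phi y)$ become trivial cofibrations after smashing with $Q$.
\end{Lemma}

\begin{proof}
Up to weak equivalence, the first map is the counit
$\A'\otimes^{\mathrm L}_{\A}\A'\to\A'$ and the second is the identity of $\A'(-,\phi y)$. So
both are weak equivalences.

Both are realizations of simplicial maps, so it remains to check the relative latching maps.
As in \eqref{latching}, these are indexed by sequences $x_0,\dots,x_p$ of objects of $\A'$, and
it suffices to check the middle factor. If some $x_k$ is not in $\A$, this factor is
$\eta'_{x_0x_1}\pp\cdots\pp\eta'_{x_{p-1}x_p}$. Otherwise it is the pushout corner map of the
square
\[
\eta_{x_0x_1}\pp\cdots\pp\eta_{x_{p-1}x_p}\longrightarrow
\eta'_{x_0x_1}\pp\cdots\pp\eta'_{x_{p-1}x_p}.
\]
Change $\eta$ to $\eta'$ one factor at a time. This writes the corner map as a composite of
pushouts of maps $\eta'\pp\cdots\pp\eta'\pp\phi\pp\eta\pp\cdots\pp\eta$. In both cases we get a
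cofibration after smashing with $Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{family}]
Choose a poset $T$ and a weak homotopy equivalence from its nerve to $K$. By
Lemma~\ref{models}, represent the family over $T$ by good categories $\A_i$ and good inclusions.
Let $S$ be the poset of nonempty finite chains in $T$, with an arrow $\sigma\to\tau$ when
$\sigma\supset\tau$. The functor $\min\colon S\to T$ is a weak homotopy equivalence, by
barycentric subdivision. So functors on $K$ are the same as functors on $S$ that invert all
arrows.

For $\sigma\in S$, let $Z_\sigma\subset\prod_{i\in\sigma}Z_i$ be the subring, defined as an
equalizer, of families that commute with the maps $B_i\to B_k$. Cutting is natural in $\A$, so
the maps $f\mapsto f_J$ preserve $Z_\sigma$. For the same reason $H_i\to H_k$ intertwines the
operators defined by the $i$-th and $k$-th members of such a family. Hence \eqref{action} makes
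\[
\sigma\longmapsto(Z_\sigma,H_{\min\sigma})
\]
a functor from $S$ to strict $\KS$-algebras.

We claim that it inverts all arrows. Its second component is $\HHH(\C)$ by Lemma~\ref{cyclic}.
For the first, let $i<k$ be the two largest elements of $\sigma$. Then
\[
Z_\sigma=Z_{\sigma\setminus k}\times_{\Hom(B_i,B_k)}Z_k,
\]
where the hom is taken in $\A_i$-bimodules. By Lemma~\ref{relative}, the map
$Z_k\to\Hom(B_i,B_k)$ becomes a trivial fibration after applying $F(Q,-)$. This functor preserves
pullbacks, so $Z_\sigma\to Z_{\sigma\setminus k}$ is a weak equivalence by \eqref{unit}. The map
$Z_i\to\Hom(B_i,B_k)$ is also a weak equivalence, since $\A_i\to\A_k$ is one on hom objects. By
induction and two-out-of-three, all projections from $Z_\sigma$ to its factors are weak
equivalences. This proves the claim, and we obtain a functor $K\to\Alg_{\KS}(\Mod_R)$.

It remains to identify its family of $\Etwo$-algebras. Let
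$U_\sigma\subset\prod_{i\in\sigma}U_i$ be the subring of families that commute with the maps
$P_i\to P_k$. Step~2 of Proposition~\ref{compare} makes $U_\sigma$ a left $Z_\sigma$-module in
$\Alg(\Mod_R)$, functorially in $\sigma$. Our functors are injective on objects. So the objects
and morphisms of $\A_{\min\sigma}$ define families $e_y$ and $\lambda(a)$ in $U_\sigma$. The
pullback argument above, with the second map of Lemma~\ref{relative}, shows that
$e_yU_\sigma e_x\to e_yU_{\min\sigma}e_x$ is a weak equivalence.

Thus \eqref{zigzag} becomes a zigzag $\A_{\min\sigma}\to\mathcal U_\sigma\leftarrow U_\sigma$,
strictly natural in $\sigma$, which embeds $\D(\A_{\min\sigma})$ in $\RMod_{U_\sigma}$. As in
Step~3, $\RMod_{Z_\sigma}$ acts on $\D(\A_{\min\sigma})$, naturally in $\sigma$. This diagram
inverts all arrows, so it descends to $K$. By $(*)$ it gives a map of families of
$\Etwo$-algebras $Z\to\HHC(\C)$. At one-element chains this is the equivalence $\kappa$ of
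Proposition~\ref{compare}. Such chains meet every component of $S$, so the map is an equivalence.
\end{proof}

\end{document}
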